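\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{A short proof of global existence and large-time behavior for
axisymmetric flows of the two-dimensional viscous Saint-Venant equations
and related models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier--Stokes equations in a disk with a
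no-slip wall, pressure $\rho^\gamma$ and BD viscosities $\mu=\rho^\alpha$,
$\lambda=2(\alpha-1)\rho^\alpha$, for both the symmetric stress and the
gradient stress. Huang, Lei and Meng recently proved that, for
$1/2<\alpha\le1$ and $\gamma>1$, axisymmetric data of any size, with swirl
and without vacuum, generate a unique global classical solution, whose
density stays between two positive constants and which tends to
equilibrium. Their proof treats three cases by different methods. We give
one short proof for all cases. After the energy and BD entropy
inequalities, the density bounds follow from four applications of the
maximum principle. The argument also shows that the velocity and the
density gradient are bounded uniformly in space and time, and that the
convergence is exponential.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\{x\in\R^2:|x|<R\}$. This paper concerns the system
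\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\rho_t+\divg(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla\rho^\gamma
=\divg(2\rho^\alpha\mathcal Tu)+\nabla\bigl(2(\alpha-1)\rho^\alpha\divg u\bigr)
\end{aligned}
\right.
\end{equation}
for a density $\rho$ and a velocity $u$ in $\Omega$, together with
\begin{equation}\label{eq:data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Omega}=0.
\end{equation}
Here $\gamma>1$, $1/2<\alpha\le1$, and
\begin{equation}\label{eq:stress}
\mathcal Tu=\mathbb Du+\sigma\mathbb Au,\qquad\sigma\in\{0,1\},
\end{equation}
where $\mathbb Du$ and $\mathbb Au$ are the symmetric and antisymmetric
parts of $\nabla u=(\partial_ju_i)_{ij}$. We speak of the symmetric stress
when $\sigma=0$ and of the gradient stress when $\sigma=1$. For $\alpha=1$
and $\gamma=2$, \eqref{eq:model} is the viscous Saint-Venant system.

The viscosities in \eqref{eq:model} obey the Bresch--Desjardins (BD)
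relation, so the system has a second entropy, which controls a derivative
of the density \cite{BD2003,BDL2003}. This entropy underlies the
construction of global weak solutions by Guo, Jiu and Xin \cite{GJX2008},
Li and Xin \cite{LX2015}, Vasseur and Yu \cite{VY2016}, and Bresch, Vasseur
and Yu \cite{BVY2022}. Classical solutions require pointwise bounds on
$\rho$ and $1/\rho$. In one dimension, Haspot \cite{Haspot2018} excluded
vacuum by bounding the effective velocity in $L^\infty$.

For large radial data without swirl, Huang, Meng and Zhang \cite{HMZ2025}
obtained global classical solutions in a disk when $1/2<\alpha<1$, and when
$\alpha=1$ and $\gamma\ge3/2$. Gu and Huang \cite{GH2025} reached all
$\gamma>1$ at $\alpha=1$, and Chen, Zhang and Zhu \cite{CZZ2026} studied
the Cauchy problem. Lei and Liang \cite{LL2026} proved time-uniform density
bounds and exponential decay in the disk for $1/2<\alpha\le1$, and K.~Li
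\cite{Li2026} did so without the BD relation. Huang and B.~Li \cite{HL2026}
used maximum principles to treat a range of $\alpha>1$ in three dimensions.

Flows with swirl were settled by Huang, Lei and Meng \cite{HLM2026}. Their
proof has three branches. For the gradient stress with $\alpha<1$, it uses
higher moments of the velocity, singularly weighted angular estimates, a
freezing of the viscosity at the center and a finite iteration. For the
gradient stress with $\alpha=1$, and again for the symmetric stress, it
first proves finite-time bounds by comparison and then obtains
time-uniform bounds from separate families of weighted $L^p$ estimates.
Our purpose is to replace the three branches by the single argument of
Section~\ref{sec:pointwise}.

\subsection{Notations and main result}

Function spaces and integrals are taken over $\Omega$, and $\norm f_p$ is
the $L^p$ norm. We write $\bar\rho$ for the mean value of $\rho$, which is
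conserved. With $r=|x|$ and the polar frame $(e_r,e_\theta)$, a pair
$(\rho,u)$ is axisymmetric if
\[
\rho=\rho(r,t),\qquad u=U(r,t)e_r+W(r,t)e_\theta .
\]
Its effective velocity is
\begin{equation}\label{eq:effective}
v=u+2\alpha\rho^{\alpha-2}\nabla\rho=Ve_r+We_\theta,\qquad
V=U+2\alpha\rho^{\alpha-2}\rho_r .
\end{equation}

\begin{definition}[Classical solutions]\label{def:classical}
An axisymmetric solution of \eqref{eq:model}--\eqref{eq:data} with $\rho>0$
is classical on $[0,T]$ if, for all $0<\tau<T$,
\[
\left\{
\begin{aligned}
&\rho\in C([0,T];H^3),\quad\rho_t\in C([0,T];H^2),\quad
\rho_{tt}\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
&u\in C([0,T];H^3\cap H^1_0)\cap L^2(0,T;H^4)\cap L^\infty(\tau,T;H^4),\\
&u_t\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2)\cap L^\infty(\tau,T;H^2),\\
&u_{tt}\in L^2(0,T;L^2)\cap L^\infty(\tau,T;L^2)\cap L^2(\tau,T;H^1_0).
\end{aligned}
\right.
\]
It is a global classical solution if this holds for every $T>0$.
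\end{definition}

\begin{theorem}\label{thm:main}
Let $1/2<\alpha\le1$, $\gamma>1$ and $\sigma\in\{0,1\}$. Suppose that
$(\rho_0,u_0)$ is axisymmetric, that
\begin{equation}\label{eq:initial}
(\rho_0,u_0)\in H^3,\qquad\min_{\overline\Omega}\rho_0>0,\qquad
u_0|_{\partial\Omega}=0,
\end{equation}
and that
\begin{equation}\label{eq:compat}
u_1:=\rho_0^{-1}\Bigl[\divg(2\rho_0^\alpha\mathcal Tu_0)
+\nabla\bigl(2(\alpha-1)\rho_0^\alpha\divg u_0-\rho_0^\gamma\bigr)\Bigr]
-u_0\cdot\nabla u_0\in H^1_0 .
\end{equation}
Then \eqref{eq:model}--\eqref{eq:data} has a unique global classical
solution. There are constants $C,c>0$, depending only on $\alpha,\gamma,R$
and the data, such that
\begin{equation}\label{eq:main-bounds}
C^{-1}\le\rho\le C,\qquad|u|+|\nabla\rho|\le C
\qquad\text{on }\overline\Omega\times[0,\infty),
\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{eq:main-decay}
\norm{\rho(t)-\bar\rho}_\infty+\norm{\nabla\rho(t)}_2
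+\norm{\nabla u(t)}_2+\norm{\nabla^2u(t)}_2\le Ce^{-ct}.
\end{equation}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{HLM2026}, with the same hypotheses and
the same solution class. The time-uniform bound on $|u|+|\nabla\rho|$ and
the rate in \eqref{eq:main-decay} are additional conclusions.
\end{remark}

\begin{remark}
No result of \cite{HLM2026} or \cite{HMZ2025} is used. Besides the usual
Sobolev inequalities, we rely only on standard linear theory, stated in
Section~\ref{sec:prelim} and Appendix~\ref{app:local}. The local theory
and the higher-order estimates, for which \cite{HLM2026} refers to the
literature, are proved here.
\end{remark}

\subsection{Main ideas of the proof}

By \eqref{eq:effective}, $(\log\rho)_r=\rho^{1-\alpha}(V-U)/(2\alpha)$.
Hence it is enough to bound $\rho$ from above and to bound $U$ and $V$ in
$L^\infty$, uniformly in time. Along particle paths, $V$ relaxes towards
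$U$ and is driven by the centrifugal force $F=W^2/r$. Since $F\ge0$, lower
bounds for $U$ and $V$ come from a stationary barrier. The upper bounds
rest on two observations.

The first makes the maximum principle uniform in time. At a maximum of
$W^2$, or of a weighted version of $U$, the growth rate is bounded by an
expression of the form $Nr^{-q}-\rho^{\alpha-1}r^{-2}$ with $q<2$. This is
negative near the center. Away from the center, $\min\{1,|u|^2\}$ is
bounded by a multiple of the total entropy dissipation $\cD(t)$, which is
integrable in time. Lemma~\ref{lem:key} combines these two facts in one
pointwise inequality, which needs neither an upper nor a lower bound for
the density. It shows that $y(t)=\max_rW^2$ is bounded and integrable in
time, and that $U$ is bounded above. The upper bound for $\rho$ then
follows by one integration in $r$.

The second controls the centrifugal force. Put $z(t)=\max_rF$ and
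$K(t)=K_0+\int_0^tz$, so that $V\le K$. The maximum principle gives
$z'\le-K^2z+CK^3y$, and therefore
\[
\Bigl(K+\frac z{K^2}\Bigr)'\le CyK .
\]
As $y$ is integrable, $K$ is bounded for all time. Thus finite-time and
large-time estimates are obtained together, for every $\alpha$ and $\sigma$.

Several ingredients come from \cite{HLM2026}: the use of the scalar
equation for $V$, the coupled first-contact argument for the lower bounds
(their Lemmas 4.2 and 5.1, here with a simpler barrier), the quantities
$r^{-(1-\alpha)/\alpha}U$ and $W/\sqrt r$ (their Proposition 5.3), and the
separate treatment of a small disk and an outer annulus (their Section
5.4). Our functional $K+z/K^2$ was suggested by their Lemma 4.4, which
bounds $F$ linearly in $\sup V_+$ on finite time intervals when
$\alpha=\sigma=1$. The weighted density bound \eqref{eq:sphere} appears in
\cite{HMZ2025}. Differentiating a spatial maximum in the sense of Dini is
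classical, and is done for radial flows in \cite{HL2026}. What we add is
Lemma~\ref{lem:key}, the functional above, and the order of the estimates.
Section~\ref{sec:higher} and the appendix follow well-known patterns; see
\cite{Valli1982,CK2006,HMZ2025}.

\section{Preliminary estimates}\label{sec:prelim}

Set $S(u)=2\mathcal Tu+2(\alpha-1)(\divg u)I$ and
\[
Lu=\divg S(u)=(1+\sigma)\Delta u+(2\alpha-1-\sigma)\nabla\divg u .
\]
The viscous term in \eqref{eq:model} is $\divg(\rho^\alpha S(u))$. With
$a=\rho^{1-\alpha}$, the momentum equation reads
\begin{equation}\label{eq:parabolic}
au_t-Lu=G(\rho,u):=-a\,u\cdot\nabla u+\alpha\rho^{-1}S(u)\nabla\rho
-\gamma\rho^{\gamma-\alpha-1}\nabla\rho .
\end{equation}
Since $(\divg w)^2\le2|\mathbb Dw|^2$, every vector field $w$ satisfies
\begin{equation}\label{eq:coercive}
S(w):\nabla w\ge2(2\alpha-1)|\mathbb Dw|^2 .
\end{equation}
On $H^1_0$ we have Korn's inequality
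$\norm{\nabla w}_2^2\le2\norm{\mathbb Dw}_2^2$, so the form
$Q(w)=\int S(w):\nabla w\dd x$ is equivalent to $\norm{\nabla w}_2^2$.

We recall two linear facts. The Lam\'e operator $L$ is strongly elliptic,
and hence \cite{ADN1964}
\begin{equation}\label{eq:elliptic}
\norm w_{W^{j+2,p}}\le C\norm{Lw}_{W^{j,p}}
\qquad(w\in H^1_0,\ j\ge0,\ 2\le p<\infty).
\end{equation}
If $w\in C([0,T];H^3\cap H^1_0)\cap L^2(0,T;H^4)$ and $\rho_0\in H^3$, then
$\rho_t+\divg(\rho w)=0$ has a unique solution $\rho\in C([0,T];H^3)$ with
initial value $\rho_0$. It is given by characteristics, and the usual
product and commutator estimates yield
\begin{equation}\label{eq:transport}
\frac{\dd}{\dd t}\norm\rho_{H^j}\le
C\bigl(\norm{\nabla w}_\infty\norm\rho_{H^j}
+\norm\rho_{W^{1,\infty}}\norm w_{H^{j+1}}\bigr),\qquad j=2,3;
\end{equation}
see, for instance, \cite{CK2006}. The next lemma is standard. Its proof is
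given in Appendix~\ref{app:local}.

\begin{lemma}[Local existence]\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:main}, there is a unique classical
solution on an interval $[0,T_0]$, where $T_0>0$ depends only on
$\alpha,\gamma,R$ and upper bounds for $\norm{(\rho_0,u_0)}_{H^3}$ and
$1/\min\rho_0$. Moreover $u_t\in C([0,T_0];H^1_0)$, so the compatibility
condition \eqref{eq:compat} persists in time.
\end{lemma}

Let $[0,T_*)$ be the maximal interval of existence. All estimates below are
made on this interval. The letters $C,c$ denote positive constants that
depend only on $\alpha,\gamma,R$, the data and any fixed parameters in the
statement at hand.

We next write the equations in polar form. Let
\begin{gather*}
D_t=\partial_t+U\partial_r,\qquad
\Lambda f=f_{rr}+\frac{f_r}r-\frac f{r^2},\\
\nu=\rho^{\alpha-1},\qquad k=\frac\gamma{2\alpha}\rho^{\gamma-\alpha},\qquad
F=\frac{W^2}r,\qquad B=\alpha U_r-(1-\alpha)\frac Ur .
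\end{gather*}
Then $(\rho^\alpha)_r=\frac12\rho(V-U)$, $(\rho^\gamma)_r=\rho k(V-U)$, and
\begin{align*}
Lu&=2\alpha(\Lambda U)e_r+(1+\sigma)(\Lambda W)e_\theta,\\
S(u)e_r&=2Be_r+\bigl((1+\sigma)W_r-(1-\sigma)W/r\bigr)e_\theta .
\end{align*}
The two components of the momentum equation are therefore
\begin{align}
D_tU&=2\alpha\nu\Lambda U+(V-U)(B-k)+F,\label{eq:U}\\
D_tW&=(1+\sigma)\nu\Lambda W
+\frac{V-U}2\Bigl((1+\sigma)W_r-(1-\sigma)\frac Wr\Bigr)-\frac{UW}r .
\label{eq:W}
\end{align}
If $\phi'(\rho)=2\alpha\rho^{\alpha-2}$, then $V-U=\phi(\rho)_r$ and
$D_t\phi(\rho)=-2\alpha\nu(U_r+U/r)$. Differentiating the last identity in
$r$ gives $D_t(V-U)=-2\alpha\nu\Lambda U-(V-U)B$. Adding \eqref{eq:U}, we
find
\begin{equation}\label{eq:V}
D_tV=k(U-V)+F .
\end{equation}

These equations hold pointwise for $0<r\le R$. Indeed, the one-dimensional
Sobolev embedding shows that $U,W,V$ are $C^1$ in $(r,t)$ there, and that
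$U_{rr},W_{rr}$ are continuous. Since $\rho$ and $u$ are continuous in time
with values in $C^1(\overline\Omega)$, the functions $U,W,V$ are continuous
up to $r=0$ and vanish there, and $U,W=O(r)$ locally uniformly in time.
Also $U=W=0$ at $r=R$.

Define the total entropy and its dissipation by
\[
\cE(t)=\int\Bigl(\frac12\rho|u|^2+\frac12\rho|v|^2+2\Pi(\rho)\Bigr)\dd x,
\qquad
\cD(t)=\int\bigl(\rho^\alpha|\nabla u|^2+|\nabla\rho^s|^2\bigr)\dd x,
\]
where $s=(\gamma+\alpha-1)/2>0$ and
$(\gamma-1)\Pi(\rho)=\rho^\gamma-\bar\rho^\gamma
-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\ge0$.

\begin{lemma}[Energy and BD entropy]\label{lem:basic}
We have
\begin{equation}\label{eq:entropy}
\cE'+c\cD\le0,\qquad\int_0^{T_*}\cD\dd t\le C,
\end{equation}
and, for all $p\ge0$ and $\varepsilon>0$,
\begin{equation}\label{eq:sphere}
\rho(r,t)^p\le C_{p,\varepsilon}\,r^{-\varepsilon}.
\end{equation}
\end{lemma}

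\begin{proof}
Testing the momentum equation by $u$ gives
\[
\frac{\dd}{\dd t}\int\Bigl(\frac12\rho|u|^2+\Pi\Bigr)\dd x
+\int\rho^\alpha S(u):\nabla u\dd x=0 .
\]
Test \eqref{eq:V} by $\rho V$ and \eqref{eq:W} by $\rho W$. Since
$\frac{\dd}{\dd t}\int\Pi\dd x=\int\rho k(V-U)U\dd x$, the sum is
\begin{align*}
&\frac{\dd}{\dd t}\int\Bigl(\frac12\rho|v|^2+\Pi\Bigr)\dd x
+\int\rho k(V-U)^2\dd x
+(1+\sigma)\int\rho^\alpha\Bigl(W_r^2+\frac{W^2}{r^2}\Bigr)\dd x\\
&\qquad=\frac{1+\sigma}2\int\rho(V-U)F\dd x
=(1+\sigma)\int(\rho^\alpha)_r\frac{W^2}r\dd x
=-2(1+\sigma)\int\rho^\alpha\frac{WW_r}r\dd x .
\end{align*}
Now $(W_r+W/r)^2=2|\mathbb Au|^2$, and $\rho k(V-U)^2$ is a positive
multiple of $|\nabla\rho^s|^2$. Adding the two identities and using
\eqref{eq:coercive} proves \eqref{eq:entropy}.

For a radial function $f$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:log}
|f(r)-f(r')|^2\le|\log(r/r')|\,\norm{\nabla f}_2^2 .
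\end{equation}
Take $f=\rho^{\alpha-1/2}$, for which
$\norm{\nabla f}_2^2=C\int\rho(V-U)^2\dd x\le C\cE\le C$. By conservation of
mass, there is $r'\in[R/2,R]$ with $\rho(r',t)\le4\bar\rho/3$. Hence
$\rho^{2\alpha-1}\le C\log(2R/r)$, which implies \eqref{eq:sphere}.
\end{proof}

The following inequality is the source of all uniformity in time.

\begin{lemma}\label{lem:key}
Let $N>0$ and $0<q<2$. At every point where $u\ne0$,
\begin{equation}\label{eq:key}
\frac N{r^q}-\frac\nu{r^2}\le C_{N,q}\,\cD(t)\Bigl(1+\frac{r^2}{|u|^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sphere}, $\nu\ge cr^{(2-q)/2}$. Hence there is $d\in(0,R)$,
independent of $t$, such that the left side of \eqref{eq:key} is negative
for $r\le d$. Using \eqref{eq:sphere} again, we decrease $d$ so that the
disk $\{r<d\}$ always contains at most half of the mass. For $r\ge d$ the
left side is at most $Nd^{-q}$, so it suffices to prove that
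\begin{equation}\label{eq:annulus}
\min\{1,|u(r,t)|^2\}\le C\cD(t)\qquad(d\le r\le R).
\end{equation}

At each time, $\rho\ge\bar\rho/2$ at some point of $[d,R]$. By
\eqref{eq:log}, the oscillation of $\rho^s$ on $[d,R]$ is at most
$C\cD(t)^{1/2}$. Thus there is $\eta>0$, independent of $t$, such that
$\cD(t)\le\eta$ implies $\rho\ge\bar\rho/4$ on $[d,R]$. In that case, since
$u=0$ at $r=R$,
\[
|u(r,t)|^2\le\log(R/d)\int_d^R(U_r^2+W_r^2)(\xi,t)\,\xi\dd\xi\le C\cD(t).
\]
If $\cD(t)>\eta$, then \eqref{eq:annulus} is trivial.
\end{proof}

\section{Pointwise estimates for both stresses}\label{sec:pointwise}

We use the maximum principle in the following form. If $r^{-p}f$ has a
positive maximum or a negative minimum at $r\in(0,R)$, then at that point
\begin{equation}\label{eq:extremum}
f_r=\frac{pf}r,\qquad\frac{\Lambda f}f\le-\frac{1-p^2}{r^2},
\end{equation}
because $\Lambda(r^pg)=r^p\bigl(g_{rr}+(2p+1)g_r/r-(1-p^2)g/r^2\bigr)$.

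For a continuous function $m(t)$, let
$\partial^-m(t)=\limsup_{h\downarrow0}(m(t)-m(t-h))/h$. If $m=\max_rf$ and
the maximum at time $t$ is attained at $r$, then
$\partial^-m(t)\le f_t(r,t)$, since $m(t-h)\ge f(r,t-h)$. If $m\ge0$ and
$m(t)=0$, then $\partial^-m(t)\le0$. A continuous function with
$\partial^-m\le0$ is nonincreasing. Consequently, inequalities for
$\partial^-m$ with continuous right-hand sides may be integrated, and
Gronwall's lemma applies to them.

\subsection{The negative parts of the radial velocities}

\begin{lemma}\label{lem:negative}
There is a constant $A>0$ such that $U\ge-A$ and $V\ge-A$ on
$[0,R]\times[0,T_*)$.
\end{lemma}

\begin{proof}
Let $\beta(r)=(\alpha-\frac12)\sqrt{r/R}\le\frac12$. By \eqref{eq:sphere},
$k\le Cr^{-1/2}$. We can therefore choose $A$ so large that
$k\le\alpha A\beta/(2r)$ on $(0,R]\times[0,T_*)$, and that
\begin{equation}\label{eq:barrier}
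U>-A(1-\beta),\qquad V>-A
\end{equation}
at $t=0$. Suppose that one of these inequalities becomes an equality at a
first time $t$, at a point $r$. Then $r>0$.

If $V=-A$, then $D_tV\le0$, because $V_t\le0$ and either $V_r=0$ or $r=R$
and $U=0$. But \eqref{eq:V} gives $D_tV\ge k(U+A)\ge kA\beta>0$.

If $U=-A(1-\beta)$, then $r<R$, $U_t\le0$, and
\[
U_r=\frac{A\beta}{2r},\qquad
\Lambda U\ge\Lambda\bigl(-A(1-\beta)\bigr)
=\frac A{r^2}\Bigl(1-\frac34\beta\Bigr)>0,\qquad V-U\ge-A\beta .
\]
Moreover $B=\frac A{2r}\bigl(\alpha\beta+2(1-\alpha)(1-\beta)\bigr)\ge k$, so
that $(V-U)(B-k)\ge-A\beta B$. Hence \eqref{eq:U} gives
\[
U_t>-UU_r-A\beta B
=\frac{A^2\beta}{2r}\bigl(2\alpha-1-(3\alpha-1)\beta\bigr)\ge0,
\]
since $3\alpha-1\le2$ and $\beta\le\alpha-\frac12$. Both cases are
impossible, so \eqref{eq:barrier} holds for all $t<T_*$.
\end{proof}

\subsection{The tangential velocity}

\begin{lemma}\label{lem:swirl}
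The function $y(t)=\max_rW(r,t)^2$ satisfies
\begin{equation}\label{eq:y}
\sup_{0\le t<T_*}y(t)+\int_0^{T_*}y\dd t\le C .
\end{equation}
\end{lemma}

\begin{proof}
If $y(t)>0$, the maximum is attained at an interior point. There,
\eqref{eq:W}, \eqref{eq:extremum} with $p=0$, and Lemma~\ref{lem:negative}
give
\[
\frac{W_t}W\le-\frac{(1+\sigma)\nu}{r^2}-\frac{(1+\sigma)U+(1-\sigma)V}{2r}
\le\frac Ar-\frac\nu{r^2}\le-1+\frac{A+R}r-\frac\nu{r^2}.
\]
Apply Lemma~\ref{lem:key} with $q=1$ and multiply by $2W^2\le2|u|^2$. We
obtain
\[
\partial^-y+2y\le C\cD(1+y),
\]
which also holds when $y(t)=0$. By \eqref{eq:entropy} and Gronwall's lemma,
$y$ is bounded. Integrating the same inequality then bounds
$\int_0^{T_*}y\dd t$.
\end{proof}

\subsection{Upper bounds for the radial velocity and the density}

\begin{lemma}\label{lem:upper}
We have $U\le C$ and $\rho\le C$ on $[0,R]\times[0,T_*)$.
\end{lemma}

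\begin{proof}
Let $b=(1-\alpha)/\alpha\in[0,1)$. The function $r^{-b}U$ is continuous on
$[0,R]$ and vanishes at both endpoints. Put $m(t)=\max\{1,\max_rr^{-b}U\}$.
If $m(t)>1$, then at a maximum point $U\ge r^b$, and \eqref{eq:extremum}
gives $UU_r\ge0$ and $B=0$. We use \eqref{eq:U} with $V\ge-A$,
$k\le Cr^{-1}$ and $F\le Cr^{-1}$, the last by Lemma~\ref{lem:swirl}. This
yields
\[
\frac{U_t}U\le-2\alpha(1-b^2)\frac\nu{r^2}+\frac{k(U+A)+F}U
\le2\alpha(1-b^2)\Bigl(\frac C{r^{1+b}}-\frac\nu{r^2}\Bigr).
\]
Since $1+b<2$ and $r^2/|u|^2\le R^{2-2b}$, Lemma~\ref{lem:key} shows that
$\partial^-m\le C\cD m$. This also holds when $m(t)=1$. By
\eqref{eq:entropy}, $m\le C$, and so $U\le CR^b$.

It follows that $(\rho^\alpha)_r=\frac12\rho(V-U)\ge-C\rho\ge-Cr^{-1/2}$,
where we used \eqref{eq:sphere}. Integrating over $(r,R)$ gives
$\rho(r,t)^\alpha\le\rho(R,t)^\alpha+C\le C$.
\end{proof}

\subsection{The centrifugal force and the lower bound for the density}

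\begin{proposition}\label{prop:lower}
The bounds \eqref{eq:main-bounds} hold on $\overline\Omega\times[0,T_*)$.
\end{proposition}

\begin{proof}
The function $F$ is continuous on $[0,R]$ and vanishes at both endpoints.
Set
\[
z(t)=\max_rF(r,t),\qquad K(t)=K_0+\int_0^tz(\tau)\dd\tau,
\]
where the constant $K_0\ge\max\{1,A\}$ is an upper bound for $U$ and for
$V(\cdot,0)$. By \eqref{eq:V},
\[
D_t(V-K)=k(U-V)+F-z\le-k(V-K).
\]
Integration along particle paths gives $V\le K$. Thus $|U|,|V|\le K$.

Suppose that $z(t)>0$. At a maximum point of $F=(r^{-1/2}W)^2$, we use
\eqref{eq:W} and \eqref{eq:extremum} with $p=1/2$ to get
\[
\frac{F_t}F=\frac{2W_t}W
\le-\frac{3(1+\sigma)\nu}{2r^2}-\frac{3U}r+\frac{(3\sigma-1)(V-U)}{2r}
\le\frac{5K}r-\frac{c_1}{r^2}.
\]
Here $c_1>0$ is a constant, because $\rho\le C$ and $\alpha\le1$. Let
$C_1=\max_{\xi\ge0}(\xi+5\xi^2-c_1\xi^3)$. Taking $\xi=1/(Kr)$, we find
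\[
\frac{5K}r-\frac{c_1}{r^2}\le-K^2+C_1K^3r .
\]
Since $rF=W^2\le y$, it follows that $\partial^-z\le-K^2z+C_1K^3y$. This
also holds when $z(t)=0$. As $K'=z\ge0$, we conclude that
\[
\partial^-\Bigl(K+\frac z{K^2}\Bigr)\le z+\frac{\partial^-z}{K^2}
\le C_1yK\le C_1y\Bigl(K+\frac z{K^2}\Bigr).
\]
By \eqref{eq:y} and Gronwall's lemma, $K\le C$.

Therefore $|u|+|V|\le C$, and
$|(\log\rho)_r|=\rho^{1-\alpha}|V-U|/(2\alpha)\le C$. At each time
$\rho=\bar\rho$ at some point. Hence $|\log(\rho/\bar\rho)|\le C$ and
$|\nabla\rho|\le C$.
\end{proof}

\section{Higher-order estimates and large-time behavior}\label{sec:higher}

From now on we use Proposition~\ref{prop:lower} freely. It shows that $\cD$
is equivalent to $\norm{\nabla u}_2^2+\norm{\nabla\rho}_2^2$. Together with
Poincar\'e's inequality, it also gives
\begin{equation}\label{eq:equiv}
c\norm{\nabla\rho}_2^2\le\cE\le C\cD,\qquad
|G|\le C(|\nabla u|+|\nabla\rho|),\qquad|\rho_t|\le C|\nabla u| .
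\end{equation}
The last bound uses $|u|\le r|\nabla u|$, which is valid for axisymmetric
fields.

\begin{lemma}\label{lem:decay}
For $0\le t<T_*$,
\begin{equation}\label{eq:decay}
\norm{\nabla\rho(t)}_2+\norm{u(t)}_{H^2}+\norm{u_t(t)}_2\le Ce^{-ct},
\qquad\int_0^{T_*}\norm{u_t}_{H^1}^2\dd t\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq:parabolic} by $u_t$, and applying \eqref{eq:elliptic}, we
obtain
\begin{equation}\label{eq:first}
\frac{\dd}{\dd t}Q(u)+c\norm{u_t}_2^2\le C\cD,\qquad
\norm u_{H^2}^2\le C\bigl(\norm{u_t}_2^2+\cD\bigr).
\end{equation}
In particular, $\norm{\nabla u}_2\le C$ by \eqref{eq:entropy}. Next,
differentiate the momentum equation in \eqref{eq:model} in time and test by
$u_t$. By \eqref{eq:coercive}, Korn's inequality and \eqref{eq:equiv},
\begin{align*}
&\frac{\dd}{\dd t}\int\rho|u_t|^2\dd x+c\norm{\nabla u_t}_2^2\\
&\qquad\le C\int\Bigl(|\nabla u||u_t|^2+|\nabla u|^2|u_t|
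+\bigl(|u_t|+|\nabla u|+|\nabla u|^2\bigr)|\nabla u_t|\Bigr)\dd x .
\end{align*}
We have $\norm{u_t}_4^2\le C\norm{u_t}_2\norm{\nabla u_t}_2$ and
$\norm{\nabla u}_4^2\le C\norm{\nabla u}_2\norm u_{H^2}\le C\norm u_{H^2}$.
The right side is thus at most
$C(\norm{u_t}_2+\norm u_{H^2})\norm{\nabla u_t}_2$, and
\begin{equation}\label{eq:second}
\frac{\dd}{\dd t}\int\rho|u_t|^2\dd x+c\norm{\nabla u_t}_2^2
\le C\bigl(\norm{u_t}_2^2+\cD\bigr).
\end{equation}
Let $Y=\cE+\eta Q(u)+\eta^2\int\rho|u_t|^2\dd x$ with $\eta>0$ small. Then
\eqref{eq:entropy} and \eqref{eq:equiv}--\eqref{eq:second} give
\[
Y'+c\bigl(\cD+\norm{u_t}_{H^1}^2\bigr)\le0,\qquad
Y\le C\bigl(\cD+\norm{u_t}_2^2\bigr).
\]
Hence $Y\le Ce^{-ct}$, and \eqref{eq:decay} follows from \eqref{eq:equiv}
and \eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:H3}
If $T_*<\infty$, then $\sup_{t<T_*}\norm{(\rho,u)(t)}_{H^3}<\infty$.
\end{lemma}

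\begin{proof}
In this proof, constants may depend on $T_*$. By Lemma~\ref{lem:decay},
$\ell=1+\norm{u_t}_{H^1}$ belongs to $L^2(0,T_*)$. We have
$|\nabla G|\le C\bigl(1+|\nabla u|^2+|\nabla^2u|
+(1+|\nabla u|)|\nabla^2\rho|\bigr)$. Hence \eqref{eq:elliptic} applied to
\eqref{eq:parabolic} gives
\begin{equation}\label{eq:ell}
\norm{\nabla u}_\infty\le C\norm u_{W^{2,4}}\le C\ell,\qquad
\norm u_{H^3}\le C\ell\bigl(1+\norm\rho_{H^2}\bigr).
\end{equation}
By \eqref{eq:transport} with $j=2$ and Gronwall's lemma,
$\norm\rho_{H^2}\le C$. The continuity equation then gives
$\norm{\rho_t}_{H^1}\le C$.

Differentiating \eqref{eq:parabolic} in time, we get
\begin{equation}\label{eq:ut}
au_{tt}-Lu_t=h:=G_t-a_tu_t,
\end{equation}
where $|h|\le C\bigl(|\nabla u_t|+|\nabla u||u_t|
+(1+|\nabla u|)(|\rho_t|+|\nabla\rho_t|)\bigr)$. Thus $\norm h_2\le C\ell$.
Testing \eqref{eq:ut} by $u_{tt}$ and using \eqref{eq:elliptic}, we see that
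$u_t\in L^\infty(0,T_*;H^1)\cap L^2(0,T_*;H^2)$. So $\ell$ is bounded, and
\eqref{eq:ell} gives $\norm u_{H^3}\le C$. Finally, $H^2$ is an algebra and
$G$ is affine in $\nabla\rho$, whence
\[
\norm u_{H^4}\le C\norm{au_t-G}_{H^2}
\le C\bigl(1+\norm{u_t}_{H^2}+\norm\rho_{H^3}\bigr).
\]
By \eqref{eq:transport} with $j=3$ and Gronwall's lemma,
$\norm\rho_{H^3}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T_*$ were finite, Proposition~\ref{prop:lower} and Lemma~\ref{lem:H3}
would allow us to apply Lemma~\ref{lem:local} at times close to $T_*$ with
a fixed lifespan, and the solution would extend beyond $T_*$. Hence
$T_*=\infty$. Uniqueness follows from Lemma~\ref{lem:local}, and
\eqref{eq:main-bounds} is Proposition~\ref{prop:lower}. Since
\[
\norm{\rho-\bar\rho}_\infty\le C\norm{\nabla\rho}_4
\le C\norm{\nabla\rho}_\infty^{1/2}\norm{\nabla\rho}_2^{1/2},
\]
Lemma~\ref{lem:decay} gives \eqref{eq:main-decay}.
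\end{proof}

\appendix
\section{Local existence}\label{app:local}

We prove Lemma~\ref{lem:local} by the usual contraction argument, as in
\cite{Valli1982,CK2006}. Time norms are taken over $(0,T)$, with $T\le1$ in
the construction. Constants depend only on the quantities listed in the
lemma. For fields vanishing on $\partial\Omega$, put
\begin{align*}
\norm w_{\mathcal Y}&=\norm w_{L^\infty H^1}+\norm w_{L^2H^2}
+\norm{w_t}_{L^2L^2},\\
\norm w_{\mathcal X}&=\norm w_{L^\infty H^3}+\norm w_{L^2H^4}
+\norm{w_t}_{\mathcal Y}.
\end{align*}
By the trace theorem of \cite{LM1972}, $w\in\mathcal X$ implies
$w\in C([0,T];H^3)$ and $w_t\in C([0,T];H^1_0)$, with
$\norm w_{L^\infty H^3}\le C(\norm{w(0)}_{H^3}+\norm w_{L^2H^4}
+\norm{w_t}_{L^2H^2})$.

\medskip\noindent\emph{The linear problem.}
Let $a_0=\rho_0^{1-\alpha}$. The operator $-a_0^{-1}L$ is positive and
self-adjoint in $L^2(a_0\dd x)$, with domain $H^2\cap H^1_0$ and form domain
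$H^1_0$. By the spectral theorem, for $f\in L^2L^2$ and $u_0\in H^1_0$ the
problem
\begin{equation}\label{eq:linear}
a_0u_t-Lu=f,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0
\end{equation}
has a unique solution in $\mathcal Y$, and
$\norm u_{\mathcal Y}\le C(\norm{u_0}_{H^1}+\norm f_{L^2L^2})$. Suppose in
addition that $f\in L^2H^2$, $f_t\in L^2L^2$ and $f(0)=G(\rho_0,u_0)$. Then
$a_0^{-1}(Lu_0+f(0))=u_1\in H^1_0$ by \eqref{eq:compat}. Applying the
previous estimate to $u_t$, and then \eqref{eq:elliptic}, gives
\begin{equation}\label{eq:linear-high}
\norm u_{\mathcal X}\le C_2\bigl(1+\norm f_{L^2H^2}+\norm{f_t}_{L^2L^2}\bigr),
\end{equation}
with $C_2$ independent of $T\le1$.

\medskip\noindent\emph{The fixed point.}
Fix $N\ge2C_2$ and let
$\mathcal B=\{w:\norm w_{\mathcal X}\le N,\ w(0)=u_0\}$. This set is complete
for the norm of $\mathcal Y$, by weak compactness. For small $T$ it contains
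the solution of \eqref{eq:linear} with $f\equiv G(\rho_0,u_0)$. Given
$w\in\mathcal B$, solve $\rho_t+\divg(\rho w)=0$ with $\rho(0)=\rho_0$. For
$T$ small in terms of $N$, the characteristics and \eqref{eq:transport} give
$\rho\ge\frac12\min\rho_0$, $\norm\rho_{H^3}\le C$ and
$\norm{\rho_t}_{H^2}\le C_N$. In particular $\norm{a-a_0}_{H^2}\le C_NT$,
where $a=\rho^{1-\alpha}$. Let $u$ solve \eqref{eq:linear} with
\[
f=G(\rho,w)+(a_0-a)w_t .
\]
The quantities $\norm G_{H^2}$, $\norm{G_t}_2$ and $\norm{a_tw_t}_2$ are
bounded by $C_N$ at each time. Hence
$\norm f_{L^2H^2}+\norm{f_t}_{L^2L^2}\le C_N\sqrt T$, and
\eqref{eq:linear-high} shows that $u\in\mathcal B$ for small $T$.

Let $\delta$ denote differences for two elements $w,\tilde w$ of
$\mathcal B$. The $H^1$ estimate for
$\delta\rho_t+\divg(w\,\delta\rho)=-\divg(\tilde\rho\,\delta w)$ gives
$\norm{\delta\rho}_{L^\infty H^1}\le C_N\sqrt T\norm{\delta w}_{L^2H^2}$.
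Also
\[
\norm{\delta f}_2\le C_N\bigl(\norm{\delta\rho}_{H^1}+\norm{\delta w}_{H^1}
+T\norm{\delta w_t}_2\bigr).
\]
Thus $\norm{\delta u}_{\mathcal Y}\le C_N\sqrt T\norm{\delta w}_{\mathcal Y}$,
and $w\mapsto u$ is a contraction for small $T$. Its fixed point solves
\eqref{eq:model}--\eqref{eq:data}. Any two solutions with $u\in\mathcal X$
are, for a short time, fixed points in a common set $\mathcal B$. This gives
uniqueness, and uniqueness gives axisymmetry, because the problem is
invariant under rotations.

\medskip\noindent\emph{The remaining regularity.}
The continuity equation gives $\rho_t\in C([0,T];H^2)$ and
$\rho_{tt}=-\divg(\rho_tu+\rho u_t)\in L^\infty L^2\cap L^2H^1$. Hence the
function $h$ in \eqref{eq:ut} belongs to $L^\infty L^2$. Every term of $h_t$
lies in $L^2L^2$, except those containing $\nabla u_{tt}$. These have
coefficients in $L^\infty H^2$, and so they lie in $L^2H^{-1}$. The time
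difference quotients $\psi$ of $u_t$ are therefore bounded in $L^2L^2$ and
satisfy $a\psi_t-L\psi=g$, with $g$ bounded in $L^2H^{-1}$. Testing by
$t\psi$ and passing to the limit gives
$\sqrt t\,u_{tt}\in L^\infty L^2\cap L^2H^1_0$. Applying \eqref{eq:elliptic}
to \eqref{eq:ut} and then to \eqref{eq:parabolic}, we obtain
$u_t\in L^\infty(\tau,T;H^2)$ and $u\in L^\infty(\tau,T;H^4)$ for every
$\tau>0$. This proves Lemma~\ref{lem:local}.\qed

\end{document}
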